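# The size of the characterization of graphs with at most $k$ positive eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graphs with one or two positive eigenvalues have been classified. We treat an arbitrary number $k$. The graphs with at most $k$ positive eigenvalues have finitely many minimal forbidden induced subgraphs, and we bound their number and their largest order from both sides. Both are doubly exponential in Torgašev's function, the largest rank of a graph with a given number of negative eigenvalues. The same holds for the reciprocal of the least positive value of the $(k+1)$-th largest eigenvalue.

## 1. Introduction

Let $G$ be a simple graph with adjacency matrix $A(G)$ and eigenvalues $\lambda_1(G)\ge\lambda_2(G)\ge\cdots$. We write $p(G)$ and $q(G)$ for the numbers of its positive and negative eigenvalues, and use the same symbols for real symmetric matrices. Logarithms are to base 2.

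Smith [11] showed that $p(G)=1$ exactly when $G$ is a complete multipartite graph together with isolated vertices. The case $p(G)=2$ took much longer. Petrović [10] and Oboudi [9] settled the non-singular graphs, and Duan, Huang and Huang [3] those of nullity one. Duan, Huang, Huang, Stanić and Wang [4] finished the classification. It consists of infinite families, operations that add so-called congruent vertices, and more than 1500 individual graphs. This raises two questions. Is there a finite characterization for every $k$, and how large must it be?

By interlacing, the condition $p(G)\le k$ passes to induced subgraphs, so it has a canonical characterization. Let $\mathcal F_k$ be the set of graphs $F$, up to isomorphism, such that $p(F)>k$ and $p(F-v)\le k$ for every vertex $v$. Then $p(G)=k$ if and only if $G$ has an induced subgraph in $\mathcal F_{k-1}$ and none in $\mathcal F_k$. Put
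$$N(k)=\sup\{|V(F)| : F\in\mathcal F_k\},\qquad \varepsilon(k)=\inf\{\lambda_{k+1}(G): p(G)>k\}.$$
For example, $\mathcal F_1$ consists of $2K_2$, $P_4$ and the triangle with a pendant vertex. The last of these attains $\varepsilon(1)\approx0.311$; see Cao and Hong [2].

The size of $\mathcal F_k$ turns out to be governed by a problem on *negative* eigenvalues. Torgašev [13, 14] proved that bounding $q(G)$ bounds the rank, and asked for the dependence. Define
$$T(k)=\max\{\operatorname{rank}A(G): q(G)\le k\}.$$
Elphick, Kumar, Pragada and Spier [5] constructed, for all large $m$, non-singular graphs of order $m^7$ with $\Theta(m^3)$ negative eigenvalues. Hence $T(k)=\Omega(k^{7/3})$. Akbari, Elphick, Kumar, Pragada and Tang [1] asked whether $T$ is polynomially bounded.

**Theorem 1.1.** *There is an absolute constant $C$ with the following property. Let $f(k)$ be any one of $N(k)$, $|\mathcal F_k|$ and $1/\varepsilon(k)$. For every $k\ge1$:*

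*(a) $f(k)$ is finite, and $\log\log f(k)\le C\,T(k+1)\log T(k+1)$;*

*(b) $\log\log f(K)\ge \frac12T(k)$ for every $K\ge k+C\log T(k)$.*

Thus $\log\log f$ equals Torgašev's function up to a logarithmic factor and a logarithmic shift of the argument. Since $\log T(k)\le 2k$ (see (2) below), we obtain the following.

**Corollary 1.2.** *Let $f$ be as in Theorem 1.1.*

*(i) There are constants $c_1,c_2>0$ such that, for all large $k$,*
$$2^{2^{c_1k^{7/3}}}\le f(k)\le 2^{2^{2^{c_2k}}}.$$

*(ii) We have $f(k)\le 2^{2^{k^{O(1)}}}$ if and only if $p(G)$ is bounded by a polynomial in $q(G)$ over all graphs $G$.*

In particular, $\mathcal F_k$ can be computed for every $k$, and the $(k+1)$-th eigenvalue of a graph never lies in an explicit interval $(0,\varepsilon)$. The corresponding problem for negative eigenvalues is much smaller. A minimal graph with $q>k$ is non-singular, so it has at most $T(k+1)$ vertices. For positive eigenvalues, two further exponentials are necessary and sufficient.

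Finite forbidden subgraph characterizations for bounds on the least eigenvalue were studied by Jiang and Polyanskii [6]. We know of no earlier bounds on $N(k)$, $|\mathcal F_k|$ or $\varepsilon(k)$ for general $k$.

Section 2 collects the tools. Section 3 describes non-singular graphs with $k$ positive eigenvalues. Sections 4 and 5 prove the two parts of Theorem 1.1, and Section 6 closes with an example.

## 2. Preliminaries

We write $M_S$ for the principal submatrix of $M$ indexed by $S$, with $\det M_\emptyset=1$, and $J$ for the all-ones matrix. The first lemma gathers standard facts. Part (iii) is the inertia formula for Schur complements, and its last assertion follows from Weyl's inequality on subtracting $\sigma$ from the last diagonal entry.

**Lemma 2.1.** *Let $M$ be a real symmetric matrix.*

*(i) The number $p(M)$ does not increase when we pass to a principal submatrix or subtract a positive semidefinite matrix. If $f^{\mathsf T}Mg=0$ for all $f,g$ in a subspace $Z$, then $\dim Z-\dim(Z\cap\ker M)\le p(M)$.*

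*(ii) The rank of $M$ is the largest order of a non-singular principal submatrix. A non-singular principal submatrix of that order has the same $p$ and $q$ as $M$.*

*(iii) Let $M$ be non-singular, and put $\widehat M=\begin{pmatrix}M&b\\ b^{\mathsf T}&0\end{pmatrix}$ and $\sigma=-b^{\mathsf T}M^{-1}b$. If $\sigma\le0$, then $p(\widehat M)=p(M)$. If $\sigma>0$, then $p(\widehat M)=p(M)+1$, the matrix $\widehat M$ is non-singular, the last diagonal entry of its inverse is $1/\sigma$, and its least positive eigenvalue is at most $\sigma$.*

By interlacing and (ii), every $F\in\mathcal F_k$ is non-singular and has $p(F)=k+1$. Since $A(K_{a+1})^{-1}=\frac1aJ-I$, a $0/1$ vector $b$ with $j$ ones satisfies
$$-b^{\mathsf T}A(K_{a+1})^{-1}b=j-\frac{j^2}{a}.\tag{1}$$

A non-singular graph with $q\le k$ has no independent set of size $k+1$ and no clique of size $k+2$. The Erdős–Szekeres bound on Ramsey numbers and the graph $kK_2$ therefore give
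$$2k\le T(k)\le\binom{2k+1}{k}\le4^k.\tag{2}$$

Let $H$ be a graph on $[m]=\{1,\dots,m\}$. We denote by $H[K_{n_1},\dots,K_{n_m}]$ the graph in which each vertex $i$ is replaced by a clique of order $n_i$, two cliques being completely joined when the corresponding vertices are adjacent.

**Lemma 2.2.** *Let $G=H[K_{n_1},\dots,K_{n_m}]$, $B=A(H)+I$ and $M=B-\operatorname{diag}(1/n_1,\dots,1/n_m)$. Then $p(G)=p(M)$, and at most $m$ eigenvalues of $G$ differ from $-1$. If $M$ is non-singular, then so is $G$. In that case, if a vector $b$ equals $\beta_i$ on the $i$-th clique, then $b^{\mathsf T}A(G)^{-1}b=\beta^{\mathsf T}M^{-1}\beta$.*

*Proof.* The matrix $A(G)$ acts as $-I$ on the vectors that sum to zero on every clique. Their orthogonal complement consists of the vectors $\tilde t$, for $t\in\mathbb R^m$, that equal $t_i/n_i$ on the $i$-th clique. The vector $A(G)\tilde t$ equals $(Mt)_i$ on the $i$-th clique, so $\tilde t^{\,\mathsf T}A(G)\tilde t=t^{\mathsf T}Mt$. For the last assertion take $t=M^{-1}\beta$. ∎

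The next lemma says when large cliques behave like infinite ones.

**Lemma 2.3.** *Let $B$ be a symmetric integer matrix of order $m$, let $L\subseteq[m]$, and fix positive integers $n_i$ for $i\notin L$. For $0<R\le\infty$, let $M(R)=B-\operatorname{diag}(1/n_i)$, where $n_i=R$ for $i\in L$. Put*
$$W=\sum_{S\subseteq[m]}|\det B_S|\prod_{i\in S\setminus L}n_i .$$
*Then $p(M(R))=p(M(\infty))$ for every $R>W+1$.*

*Proof.* For $U\subseteq[m]$ and finite $R$ we have
$$\det M(R)_U\prod_{i\in U}n_i=\sum_{S\subseteq U}(-1)^{|U\setminus S|}\det B_S\prod_{i\in S}n_i .$$
This is an integer polynomial in $R$ whose coefficients have absolute value at most $W$. So it either vanishes identically or has no root greater than $W+1$. By Lemma 2.1(ii), the rank of $M(R)$ is constant on $(W+1,\infty)$. By continuity, so is $p(M(R))$. This constant is at most $p(M(\infty))$, because $M(\infty)-M(R)$ is positive semidefinite. It is at least $p(M(\infty))$, because $M(R)\to M(\infty)$. ∎

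## 3. Non-singular graphs with $k$ positive eigenvalues

Oboudi [9] proved that a non-singular graph with $p=2$ has the form $H[K_{n_1},\dots,K_{n_m}]$ with $m\le12$. We need a bound of this kind for every $k$. The first step is an indefinite version of the bound $\sqrt{\operatorname{rank}}$ on the factorization norm; see [8]. The second uses sphere packing, as Kotlov and Lovász [7] did for graphs of given rank.

**Lemma 3.1.** *If $p(G)=k\ge1$, then $A(G)=XX^{\mathsf T}-YY^{\mathsf T}$, where $X$ has $k$ columns and the rows $x_v$ of $X$ and $y_v$ of $Y$ satisfy $|x_v|^2=|y_v|^2\le\sqrt k$.*

*Proof.* The spectral theorem gives such a factorization without the upper bound, with $Y$ having $q(G)$ columns. The zero diagonal forces $|x_v|=|y_v|$. By compactness, we may choose a factorization of these dimensions that minimizes $\tau=\max_v|x_v|^2$.

For a $k\times q(G)$ matrix $E$, the maps $\exp\left(t\begin{pmatrix}0&E\\E^{\mathsf T}&0\end{pmatrix}\right)$ preserve the form $|x|^2-|y|^2$. Applied to all the vectors $(x_v,y_v)$, they give new factorizations. At $t=0$ they change $|x_v|^2$ at the rate $2x_v^{\mathsf T}Ey_v$. By minimality, no $E$ makes this rate negative for all $v$ with $|x_v|^2=\tau$. The separation theorem then gives a probability vector $\mu$, supported on these vertices, with $\sum_v\mu_vx_vy_v^{\mathsf T}=0$.

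Put $D=\operatorname{diag}(\sqrt{\mu_v})$, $P=DXX^{\mathsf T}D$ and $P'=DYY^{\mathsf T}D$. Then $PP'=0$ and $P-P'=DA(G)D$, so
$$\operatorname{tr}P^2\le\operatorname{tr}(DA(G)D)^2\le\sum_{u,v}\mu_u\mu_v=1.$$
Since $P$ has rank at most $k$, we get $\tau=\operatorname{tr}P\le\sqrt k$. ∎

**Lemma 3.2.** *A non-singular graph $G$ with $p(G)=k\ge1$ has the form $H[K_{n_1},\dots,K_{n_m}]$ with $m\le(441k)^{k+1}$.*

*Proof.* We must bound the number of distinct closed neighbourhoods. Write $A=A(G)$ and take $X,Y$ from Lemma 3.1. Put $r=k^{1/4}$ and $\delta=1/(5r)$.

Choose a maximal $\delta/2$-separated subset of the points $x_v$, and assign each vertex to a nearest chosen point. This partitions $V(G)$ into $d$ *clusters*, with $|x_u-x_v|\le\delta$ inside each cluster. Comparing volumes gives
$$d\le(1+4r/\delta)^k\le(21\sqrt k)^k.$$

**Claim 1.** *No non-zero integer vector $f$ satisfies both $f^{\mathsf T}Af=0$ and $|X^{\mathsf T}f|\le2\delta$.*

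For such a vector we have $|Y^{\mathsf T}f|=|X^{\mathsf T}f|$. So every entry of the integer vector $Af$ has absolute value at most $4r\delta<1$. Hence $Af=0$, which is impossible.

Taking $f=e_u-e_{u'}$ in Claim 1 shows that every cluster is a clique.

**Claim 2.** *For distinct clusters $U$ and $U'$, the sets $N(v)\cap U$ with $v\in U'$ form a chain under inclusion.*

Otherwise there are $u,u'\in U$ and $v,v'\in U'$ such that $uv$ and $u'v'$ are edges while $uv'$ and $u'v$ are not. Then $f=e_u-e_{u'}+e_v-e_{v'}$ has $f^{\mathsf T}Af=-2-2+4=0$, contrary to Claim 1.

**Claim 3.** *A vertex $v$ outside a cluster $U$ has fewer than $6\sqrt k$ neighbours in $U$, or fewer than $6\sqrt k$ non-neighbours in $U$.*

Let $f$ equal $1$ on $s$ neighbours of $v$ in $U$, equal $-1$ on $s$ non-neighbours of $v$ in $U$, and vanish elsewhere. Then $f^{\mathsf T}Af=-2s$ and $|X^{\mathsf T}f|\le s\delta$. Therefore $|Y^{\mathsf T}f|\le\sqrt{2s}+s\delta$, and
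$$s=(Af)_v\le 2rs\delta+r\sqrt{2s}=\tfrac25s+r\sqrt{2s}.$$
This gives $s\le\frac{50}9\sqrt k$ and proves the claim.

Now fix a cluster $U$. Call $v\notin U$ *sparse* if it has fewer than $6\sqrt k$ neighbours in $U$. Call $u\in U$ *exceptional* if it is adjacent to a sparse vertex, or non-adjacent to a non-sparse vertex outside $U$. By Claims 2 and 3, each other cluster makes fewer than $12\sqrt k$ vertices of $U$ exceptional. All non-exceptional vertices of $U$ have the same closed neighbourhood. Consequently
$$m\le d\,(1+12\sqrt k\,d)\le13\sqrt k\,(441k)^k\le(441k)^{k+1}.\qquad∎$$

## 4. The upper bound

Fix $k\ge1$ and $F\in\mathcal F_k$. By Lemma 3.2,
$$F=H[K_{n_1},\dots,K_{n_m}],\qquad m\le m_*:=(441(k+1))^{k+2}.$$
It remains to bound the $n_i$. Bounding them one after another would make $\log\log N(k)$ as large as $m$. We show instead that they occupy few scales, and that the number of scales is controlled by $T$.

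Put $B=A(H)+I$ and $\rho=T(k+1)+k+2$. Define
$$t_0=(2m)^m+2,\qquad t_{j+1}=t_0^{\,m+1}t_j^{\,\rho},\qquad L_j=\{i:n_i\ge t_j\}.$$
Let $r_j$ be the dimension of the span of the columns of $B$ indexed by $L_j$. Note that $\sum_S|\det B_S|\le2^mm!\le t_0-2$.

**Lemma 4.1.** *We have $r_0\le\rho$.*

*Proof.* Assume $L_0\neq\emptyset$. Consider the induced subgraph of $F$ that keeps $t_0$ vertices of each clique indexed by $L_0$, and one vertex of every other clique. It has at most $k+1$ positive eigenvalues. Let $M$ be obtained from $B$ by subtracting $1$ from the diagonal entries outside $L_0$. Lemmas 2.2 and 2.3 give $p(M)\le k+1$.

The matrix $J-B_{L_0}$ is the adjacency matrix of the complement of the subgraph of $H$ induced by $L_0$. Moreover,
$$q(J-B_{L_0})=p(B_{L_0}-J)\le p(B_{L_0})\le p(M)\le k+1.$$
Hence $\operatorname{rank}B_{L_0}\le T(k+1)+1$.

Let $Z$ be the kernel of $B_{L_0}$, with its vectors extended by zeros to $[m]$. The form of $M$ vanishes on $Z$. The columns of $M$ and of $B$ indexed by $L_0$ coincide, and their space of linear relations is $Z\cap\ker M$. By Lemma 2.1(i),
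$$r_0=\operatorname{rank}B_{L_0}+\dim Z-\dim(Z\cap\ker M)\le T(k+1)+1+(k+1)=\rho.\qquad∎$$

**Lemma 4.2.** *If $L_{j+1}\ne\emptyset$, then $r_{j+1}<r_j$.*

*Proof.* Suppose that $r_{j+1}=r_j$, and put $\Delta=L_j\setminus L_{j+1}$. Let $M=B-\operatorname{diag}(x_i)$, where $x_i=0$ for $i\in L_{j+1}$ and $x_i=1/n_i$ otherwise. By Lemmas 2.1(i) and 2.2, $p(M)\ge p(F)=k+1$.

For each $i\in\Delta$ there is a vector $g_i\in\ker B$ such that $g_i-e_i$ is supported on $L_{j+1}$. It satisfies $Mg_i=-x_ie_i$. The vectors $e_l$ $(l\notin\Delta)$ and $g_i$ $(i\in\Delta)$ form a basis. In this basis the form of $M$ is the direct sum of $M_{[m]\setminus\Delta}$ and a negative diagonal matrix. Thus $p(M_{[m]\setminus\Delta})\ge k+1$.

Apply Lemma 2.3 to $B_{[m]\setminus\Delta}$ with $L=L_{j+1}$. By Lemma 4.1, a set $S$ with $\det B_S\ne0$ contains at most $\rho$ elements of $L_0$. Every $i\notin\Delta\cup L_{j+1}$ has $n_i<t_j$, and every $i\notin L_0$ has $n_i<t_0$. Therefore
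$$W\le(t_0-2)\,t_0^{\,m}\,t_j^{\,\rho}\le t_{j+1}-3,$$
and we may take $R=t_{j+1}-1$.

So we can delete the cliques indexed by $\Delta$ and shrink those indexed by $L_{j+1}$ to order $t_{j+1}-1$, and still have $k+1$ positive eigenvalues. The result is a proper induced subgraph of $F$, which contradicts $F\in\mathcal F_k$. ∎

**Proof of Theorem 1.1(a).** The columns of $B$ are non-zero, so $r_j\ge1$ whenever $L_j\ne\emptyset$. Lemmas 4.1 and 4.2 therefore give $L_\rho=\emptyset$, and $F$ has fewer than $mt_\rho$ vertices. By induction, $\log t_j\le(m+1)(\rho+1)^j\log t_0$. Hence
$$\log\log N(k)\le\rho\log(\rho+1)+O(\log m_*).$$
By (2), both $\rho$ and $k+1$ are at most $2T(k+1)$. So the right-hand side is $O(T(k+1)\log T(k+1))$.

A member of $\mathcal F_k$ is determined by $H$ and the numbers $n_i$. Hence $|\mathcal F_k|\le m_*(2^{m_*}N(k))^{m_*}$.

Finally, let $p(G)>k$. Then $G$ has an induced subgraph $F\in\mathcal F_k$, and $\lambda_{k+1}(G)\ge\lambda_{k+1}(F)>0$. The determinant of $A(F)$ is a non-zero integer. At most $m_*$ eigenvalues of $F$ differ from $-1$, and each has absolute value at most $N(k)$. Hence $\varepsilon(k)\ge N(k)^{-m_*}$.

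Thus $\log\log|\mathcal F_k|$ and $\log\log(1/\varepsilon(k))$ are both at most $\log\log N(k)+O(\log m_*)$. ∎

## 5. The lower bound

We start from a graph that attains $T(k)$ and replace the vertices of its complement by cliques. This gives about $T(k)$ parameters at the cost of only $k+1$ positive eigenvalues. We then choose the parameters by the greedy rule for unit fractions, which goes back to Fibonacci and Sylvester [12]. Each choice roughly squares the distance from a threshold.

Write $T=T(k)$, and let $H_0$ be a graph of rank $T$ with $q(H_0)\le k$. The matrix $J-A(H_0)$ has at most $k+1$ positive eigenvalues, and its rank $m$ satisfies $|m-T|\le1$. Let $B$ be a non-singular principal submatrix of order $m$. Then $B=A(H)+I$ for a graph $H$ on $[m]$, and $p(B)\le k+1$.

For a uniformly random $\beta\in\{0,1\}^m$, each entry of $z=B^{-1}\beta$ is non-zero with probability at least $1/2$. Fix $\beta$ and the labelling so that $z_1,\dots,z_r\ne0$, where $r\ge m/2$. Put
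$$\Lambda=m!,\qquad c=\frac1{144\,m^2\Lambda^4},\qquad g=2m\Lambda+2.$$

**Lemma 5.1.** *For $x\in[0,c]^m$, the matrix $B-\operatorname{diag}(x)$ is non-singular and has $p(B)$ positive eigenvalues. The function*
$$Q(x)=g-\beta^{\mathsf T}(B-\operatorname{diag}(x))^{-1}\beta$$
*satisfies $Q(x)\ge2$. The function $\psi=1/Q$ satisfies $0\le\partial_i\psi\le1/c$ for all $i$, and $\partial_i\psi\ge c$ for $i\le r$.*

*Proof.* By Cramer's rule, $\|B^{-1}\|\le\Lambda$, and $|z_i|\ge1/\Lambda$ for $i\le r$. Since $c\le1/(2\Lambda)$, the first assertion holds and $\|(B-\operatorname{diag}(x))^{-1}\|\le2\Lambda$. Hence $2\le Q\le6m\Lambda$.

Let $z(x)=(B-\operatorname{diag}(x))^{-1}\beta$. Then $|z(x)|\le2\Lambda\sqrt m$, and
$$|z(x)-z|=|(B-\operatorname{diag}(x))^{-1}\operatorname{diag}(x)z|\le2c\Lambda^2\sqrt m\le\frac1{2\Lambda}.$$
The remaining bounds follow from $\partial_i\psi=z_i(x)^2/Q(x)^2$. ∎

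Let $\ell=2h+1$ be the least odd integer with $2^{\ell-3}\ge4\log(1/c)$. Then $\ell\le\log\log(1/c)+7=O(\log T)$. Given integers $n_1,\dots,n_m\ge1/c$ and $a_1,\dots,a_\ell\ge1$, we build a graph $G$ as follows.

1. Take the disjoint union of $H[K_{n_1},\dots,K_{n_m}]$ and $K_{4g+1}$. Add a vertex $v$, joined to $2g$ vertices of $K_{4g+1}$ and to all vertices of the cliques $K_{n_i}$ with $\beta_i=1$.
2. Add disjoint cliques $K_{a_1+1},\dots,K_{a_\ell+1}$ and $h$ disjoint copies of $K_2$.
3. Add a vertex $w$, joined to $v$, to one vertex of each $K_{a_i+1}$, and to both vertices of each copy of $K_2$.

**Lemma 5.2.** *Put $K_0=p(B)+2+\ell+h$, $x_i=1/n_i$ and*
$$\sigma=1-\sum_{i=1}^{\ell}\frac1{a_i}-\psi(x).$$
*Then $p(G-w)=K_0$. If $\sigma\le0$, then $p(G)=K_0$. If $\sigma>0$, then $p(G)=K_0+1$ and $\lambda_{K_0+1}(G)\le\sigma$.*

*Proof.* Apply Lemma 2.1(iii) to the addition of $v$. By Lemma 2.2 and (1), the Schur complement is $Q(x)>0$. So the graph in step 1 is non-singular and has $p(B)+2$ positive eigenvalues. The diagonal entry at $v$ of the inverse of its adjacency matrix is $\psi(x)$. Hence $p(G-w)=K_0$.

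Now apply Lemma 2.1(iii) to the addition of $w$. By (1), the Schur complement is
$$-\psi(x)+\sum_{i=1}^\ell\Big(1-\frac1{a_i}\Big)-2h=\sigma.\qquad∎$$

**Lemma 5.3.** *The numbers $a_1,\dots,a_{\ell-2}$ and $n_1,\dots,n_m$ can be chosen so that*
$$s:=1-\sum_{i=1}^{\ell-2}\frac1{a_i}-\psi(x)\quad\text{satisfies}\quad 0<s\le c^{\,3+2^r}.$$

*Proof.* We fix the parameters one at a time, treating those not yet fixed as infinite. Let $s$ denote the current value of the expression. Initially $s=1-\psi(0)\in[\frac12,1)$.

For $i=1,\dots,\ell-2$ take $a_i=\lfloor1/s\rfloor+1$. The new value $s'$ satisfies $0<s'\le s^2/(1+s)$. It is at most $1/2$ after the first step, and is at least squared at every later step. After these steps,
$$0<s\le2^{-2^{\ell-3}}\le c^4.$$

Next let $i=1,\dots,r$ in turn, and suppose that $0<s\le c^4$. As $x_i$ increases from $0$ to $c$, the expression decreases at a rate between $c$ and $1/c$, by Lemma 5.1. So it vanishes at some $x_i=\xi$ with $0<\xi\le s/c\le c^3$. Take $n_i=\lfloor1/\xi\rfloor+1$. Then $n_i\ge1/c$ and $0<\xi-1/n_i\le\xi^2$. The new value satisfies
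$$0<s'\le\frac{\xi^2}{c}\le\frac{s^2}{c^3}.$$
Thus $s/c^3$, which starts at a value at most $c$, is at least squared at each step. After $r$ steps, $s\le c^{3+2^r}$.

Finally, take $n_{r+1},\dots,n_m\ge 1/c$ so large that $s$ stays positive. By Lemma 5.1 this does not increase $s$. ∎

**Proof of Theorem 1.1(b).** Fix the parameters from Lemma 5.3. For each integer $a$ with $1/s<a\le2/s$, let $b$ be the least positive integer with $1/a+1/b<s$. Then $b>2/s\ge a$. Let $G_a$ be the graph $G$ with $a_{\ell-1}=a$ and $a_\ell=b$. Lemma 5.2 gives
$$p(G_a)=K_0+1,\qquad 0<\lambda_{K_0+1}(G_a)<s.$$
In particular, $1/\varepsilon(K_0)\ge1/s$.

Choose an induced subgraph $F_a\in\mathcal F_{K_0}$ of $G_a$. It contains $w$, because $p(G_a-w)=K_0$. Since $a\le b$ and $b$ is minimal,
$$\frac1{a-1}+\frac1b\ \ge\ \frac1a+\frac1{b-1}\ \ge\ s.$$
By Lemma 5.2, deleting any one of the $a$ vertices of $K_{a_{\ell-1}+1}$ that are not adjacent to $w$ leaves only $K_0$ positive eigenvalues. So $F_a$ contains all of them, and $N(K_0)\ge a>1/s$.

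These $a$ vertices form a full class of vertices with equal closed neighbourhoods in $F_a$. The number of such classes in $G_a$, and hence in $F_a$, is at most
$$m+4+2\ell+h\le m+25+3\log\log(1/c)\le 1/c.$$
So each isomorphism type occurs as $F_a$ for at most $1/c$ values of $a$. There are at least $1/s-1$ values of $a$. Hence $|\mathcal F_{K_0}|\ge c\,(1/s-1)\ge c^{-2^r}$.

Since $c\le1/4$ and $r\ge(T-1)/2$, each of the three quantities satisfies
$$f(K_0)\ge c^{-2^r}\ge2^{2^{r+1}}\ge2^{2^{T/2}}.$$
Moreover, $K_0\le k+3+\ell+h=k+O(\log T)$.

Adding a component $K_2$ maps $\mathcal F_K$ injectively into $\mathcal F_{K+1}$. It also raises $p$ by one without raising the least positive eigenvalue. So all three quantities are non-decreasing, and the bound holds for every $K\ge K_0$. ∎

## 6. Conclusion

For every $k$, the graphs with exactly $k$ positive eigenvalues are characterized by the two finite lists $\mathcal F_{k-1}$ and $\mathcal F_k$. Theorem 1.1 expresses the size of these lists in terms of Torgašev's function. It does not determine that function, and it leaves a factor $\log T$ and a shift $O(\log T)$ between the two bounds. Any improvement on either side of Torgašev's problem carries over to $N(k)$, $|\mathcal F_k|$ and $\varepsilon(k)$.

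The growth is visible for small $k$.

**Example 6.1.** Let $k=2h+1$. Take disjoint cliques $K_{a_1+1},\dots,K_{a_k+1}$ and a new vertex $w$. Join $w$ to all vertices of the first $h$ cliques, and to one vertex of each of the others. By (1), the Schur complement at $w$ is $1-\sum_i1/a_i$.

Let $s_1,s_2,\ldots=2,3,7,43,1807,\ldots$ be Sylvester's sequence, for which $1-\sum_{i<k}1/s_i=1/(s_k-1)$. With $a_i=s_i$ for all $i$, the graph has $k+1$ positive eigenvalues. It loses one of them when any vertex of the last clique not adjacent to $w$ is deleted. Hence $N(k)\ge s_k$. In particular, $N(5)\ge1807$ and $N(7)>10^{13}$.

Now let $k\ge3$ and take $a_k=s_k-1$ instead. The graph then has $k$ positive eigenvalues and nullity one, and its null vector has no zero entry. A congruent vertex in the sense of [4] gives a null vector with at most four non-zero entries, so this graph is underivable. The underivable graphs listed in [4, Table 3] for $k=2$ have 14 vertices. For $k=5$, the present one already has 1867.
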